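\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bbZ{{\mathbb Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Twisted forms and stability of tangent bundles]{Twisted forms and stability of tangent bundles of complete intersections: a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an irreducible Hermitian symmetric space of compact type, of dimension $m$ and index $r_M$. We show that $H^q(M,\Omega_M^p(\ell))\neq0$ with $\ell>0$ forces $\ell\geq(p-q)r_M/m$. The proof takes three scalar products in the weight lattice and does not use the classification. As an application, we obtain a short proof of Liu's vanishing theorem for smooth complete intersections $Y\subset M$, and of his theorem that $T_Y$ is stable.
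\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A K\"ahler--Einstein metric on a Fano manifold makes its tangent bundle polystable. This leads to the algebraic problem of deciding which Fano manifolds of Picard number one have a stable tangent bundle. The notion of stability meant here is the following.

\begin{defn}
Fix an ample divisor $H$ on a projective manifold of dimension $n$. For a torsion-free sheaf $\cE\neq0$ put $\mu(\cE)=c_1(\cE)\cdot H^{n-1}/\rk\cE$. We call $\cE$ stable if $\mu(\cF)<\mu(\cE)$ whenever $\cF\subset\cE$ is coherent and $0<\rk\cF<\rk\cE$.
\end{defn}

Kanemitsu \cite{Kan21} showed that stability can fail for such manifolds. A standard way to establish it, used by Peternell and Wi\'sniewski \cite{PW95}, is to control the cohomology of twisted forms. On a Hermitian symmetric space this cohomology is determined by theorems of Bott \cite{Bot57} and Kostant \cite{Kos61}, which Snow \cite{Sno86,Sno88} turned into combinatorial rules for each type. From these rules Biswas, Chaput and Mourougane derived the next bound. Here $\cO_M(1)$ is the ample generator of $\Pic(M)$, and $\cO_M(-K_M)\cong\cO_M(r_M)$.

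\begin{thm}[{\cite[Theorem D]{BCM15}}]\label{BCM}
Let $M\not\cong\bbP^m$ be an irreducible Hermitian symmetric space of compact type and dimension $m$. If $\ell,p>0$ and $H^q(M,\Omega^p_M(\ell))\neq0$, then $\ell+q\geq p\,r_M/m$.
\end{thm}

Liu carried this bound over to complete intersections. His main theorem, which we reprove in this paper, reads as follows.

\begin{thm}[{\cite[Theorem 1.3]{Liu17}}]\label{vanishing}
Let $M$ be an irreducible Hermitian symmetric space of compact type. Let $Y\subset M$ be smooth of dimension $n\geq2$, and the complete intersection of $r\geq1$ divisors $H_i\in|\cO_M(d_i)|$, all with $d_i\geq2$. Put $r_Y=r_M-\sum d_i$. Suppose that
\[H^q(Y,\Omega_Y^p(\ell))\neq0,\qquad\text{where } p\geq1,\quad q\geq0,\quad p+q<n,\quad \ell\in\bbZ.\]
\begin{enumerate}
\item If $\ell=0$, then $p=q$.
\item If $\ell\neq0$, then $\ell+q>p\,r_Y/n$.
\end{enumerate}
\end{thm}

The case $q=0$ yields stability.

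\begin{thm}[{\cite[Theorem 1.4]{Liu17}}]\label{stability}
If $Y$ is as in Theorem \ref{vanishing} and $n\geq3$, then $T_Y$ is stable.
\end{thm}

Most of the work behind these results lies in Theorem \ref{BCM}. Its proof in \cite{BCM15} runs through Cartan's list, with separate combinatorial arguments for the ordinary, Lagrangian and spinor Grassmannians. Liu combines it with the vanishing theorems of Kodaira and Akizuki--Nakano, and he treats $M=\bbP^m$ by quoting Naruki \cite{Nar77}. We replace all four inputs by one statement, which we prove in a few lines for all $M$ at once.

\begin{thm}\label{ambient}
Let $M$ be an irreducible Hermitian symmetric space of compact type and dimension $m$, and suppose that $H^q(M,\Omega_M^p(\ell))\neq0$.
\begin{enumerate}
\item If $\ell<0$, then $p+q\geq m$.
\item If $\ell=0$, then $p=q$.
\item If $\ell>0$, then
\[\ell\geq(p-q)\frac{r_M}{m},\]
and the inequality is strict unless $p+q=m$.
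\end{enumerate}
\end{thm}

The point is (3). It is stronger than Theorem \ref{BCM}, but it is easier to prove, because $\ell m/r_M-(p-q)$ is a scalar product of two weights whose sign can be read off directly. It also lets us allow linear equations in Theorems \ref{vanishing} and \ref{stability} when $2r_Y<n$ (Remark \ref{linear}).

Parts (1) and (2) are classical, (1) being a case of the Akizuki--Nakano theorem. We include them because the same computation gives them. Related vanishing results on homogeneous spaces are in \cite{MS96} and, for Grassmannians, in \cite{GH25}. The optimal bounds for $q=0$ are computed type by type in \cite{BKM26}. That paper also mentions an improvement of Theorem \ref{BCM} for $q>0$ in Liu's thesis, which we have not seen. We do not know an earlier source for (3).

Our starting point, the combination of Kostant's and Bott's theorems, is that of Snow. Comparing a weight with its Weyl conjugates, as in \eqref{chamber} below, is a standard device, found for instance in \cite[\S5]{Kos61}. The passage from $M$ to $Y$ through conormal and Koszul sequences follows the plan of \cite[\S5.1]{Liu17}, where the use of the Koszul spectral sequence is credited to a referee. We shorten it by treating all the equations of $Y$ together.

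Section \ref{prelim} fixes notation and states the theorems of Kostant and Bott. Theorem \ref{ambient} is proved in Section \ref{forms}, and Theorems \ref{vanishing} and \ref{stability} in Section \ref{ci}. The restriction theorems of \cite{Liu17}, which are further applications of Theorem \ref{vanishing}, are not discussed here.

\subsection*{Convention}
All varieties are complex. We write $\cO_Y(1)=\cO_M(1)|_Y$ and $\cF(\ell)=\cF\otimes\cO(\ell)$, and slopes on $Y$ refer to $\cO_Y(1)$. Only $Y$ is assumed to be smooth: the $H_i$ and their partial intersections may be singular.

\section{Hermitian symmetric spaces and homogeneous bundles}\label{prelim}

This section contains only classical material, for which \cite{Bot57} and \cite{Kos61} are our references.

\subsection{Roots and weights}

An irreducible Hermitian symmetric space of compact type can be written as $M=G/P$. Here $G$ is a simply connected simple complex Lie group, and $P$ is the maximal parabolic subgroup attached to a simple root $\alpha_0$ whose coefficient in every positive root is $0$ or $1$. We take $P$ to contain the Borel subgroup of the negative roots.

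Let $\Phi^+$ be the set of positive roots, $\rho$ their half-sum, $W$ the Weyl group, and $\omega$ the fundamental weight of $\alpha_0$. The line bundle $\cO_M(1)$ has weight $\omega$. The weights of the tangent space $\mathfrak g/\mathfrak p$ form the set $\Psi\subset\Phi^+$ of roots in which $\alpha_0$ has coefficient $1$. Thus $\Psi$ has $m=\dim M$ elements, and their sum is $r_M\omega$.

Scale the $W$-invariant Euclidean scalar product on weights so that $(\alpha_0,\omega)=1$. Then $(\alpha,\omega)$ is $1$ for $\alpha\in\Psi$ and $0$ for $\alpha\in\Phi^+\setminus\Psi$. Summing over $\Psi$ and over $\Phi^+$ gives
\begin{equation}\label{norm}
(\omega,\omega)=\frac{m}{r_M},\qquad(\rho,\omega)=\frac m2.
\end{equation}
For $w\in W$ put $\Phi_w=\{\alpha\in\Phi^+\mid w^{-1}\alpha\notin\Phi^+\}$, so that $w\rho=\rho-\sum_{\alpha\in\Phi_w}\alpha$. Let $W_p$ be the set of those $w$ for which $\Phi_w$ is a $p$-element subset of $\Psi$. Then
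\begin{equation}\label{level}
(w\rho,\omega)=\frac m2-p\qquad\text{for }w\in W_p.
\end{equation}

\subsection{The theorems of Kostant and Bott}

Let $\gamma$ be an integral weight which is dominant for the Levi factor of $P$. Denote by $\cV_\gamma$ the homogeneous bundle on $M$ whose fibre is the irreducible $P$-module of highest weight $\gamma$. Note that $\cV_\gamma(\ell)=\cV_{\gamma+\ell\omega}$.

\begin{thm}[Kostant \cite{Kos61}]\label{Kostant}
One has $\Omega_M^p\cong\bigoplus_{w\in W_p}\cV_{w\rho-\rho}$.
\end{thm}

\begin{thm}[Bott \cite{Bot57}]\label{Bott}
One has $H^q(M,\cV_\gamma)\neq0$ if and only if $\gamma+\rho=v(\lambda+\rho)$ for some $v\in W_q$ and some dominant integral weight $\lambda$ of $G$.
\end{thm}

\section{Twisted forms on Hermitian symmetric spaces}\label{forms}

The two theorems above turn a non-zero cohomology group into a linear relation between four weights. We pair this relation with three vectors.

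\begin{proof}[Proof of Theorem \ref{ambient}]
By Theorems \ref{Kostant} and \ref{Bott}, there are $w\in W_p$, $v\in W_q$ and a dominant weight $\lambda$ with $w\rho+\ell\omega=v(\lambda+\rho)$. Setting $x=w\rho$, $y=v\rho$ and $z=v\lambda$, we have
\begin{equation}\label{relation}
\ell\omega=z+y-x.
\end{equation}
Clearly $|x|=|y|$. Moreover $v^{-1}w\rho=\frac12\sum_{\alpha\in\Phi^+}\pm\alpha$ for some choice of signs, and $(\lambda,\alpha)\geq0$ for all $\alpha\in\Phi^+$. Hence
\begin{equation}\label{chamber}
|(z,x)|=|(\lambda,v^{-1}w\rho)|\leq(\lambda,\rho)=(z,y).
\end{equation}
Take the scalar product of \eqref{relation} with $y+x$, with $z$, and with $\omega$. By \eqref{norm}, \eqref{level} and \eqref{chamber}, the results are
\begin{align}
\ell\,(m-p-q)&=(z,y+x)\geq0,\label{A}\\
\ell\,(z,\omega)&=|z|^2+(z,y-x)\geq|z|^2,\label{B}\\
\ell\,m/r_M&=(z,\omega)+p-q.\label{C}
\end{align}

If $\ell<0$, then $p+q\geq m$ by \eqref{A}.

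If $\ell=0$, then $z=0$ by \eqref{B}, so $p=q$ by \eqref{C}.

If $\ell>0$, then $(z,\omega)\geq0$ by \eqref{B}, so $\ell m/r_M\geq p-q$ by \eqref{C}. Equality means $(z,\omega)=0$. In that case $z=0$ by \eqref{B}, and $p+q=m$ by \eqref{A}.
\end{proof}

\begin{remark}\label{KO}
The theorem of Kobayashi and Ochiai \cite{KO73} says that a Fano manifold of dimension $m$ other than $\bbP^m$ has index at most $m$. So for $M\not\cong\bbP^m$, part (3) gives $\ell+q\geq\ell+q\,r_M/m\geq p\,r_M/m$, which is Theorem \ref{BCM}. Equality does occur in (3): on the quadric $Q^m$ one has $H^{m-p}(Q^m,\Omega^p(2p-m))\neq0$ for $m/2<p\leq m$ by \cite[Theorem 4.1]{Sno86}.
\end{remark}

\section{Vanishing and stability for complete intersections}\label{ci}

In this section $M$ and $Y$ are as in Theorem \ref{vanishing}, so that $m=n+r$.

\subsection{Reduction to the ambient space}

Two standard resolutions move a non-zero cohomology group from $Y$ to $M$.

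\begin{lemma}\label{lift}
If $H^q(Y,\Omega_Y^p(\ell))\neq0$, then
\[H^{q+k+j}(M,\Omega_M^{p-k}(\ell-e))\neq0\]
for some $0\leq k\leq p$, some $0\leq j\leq r$, and some integer $e$ which is a sum of $j+k$ of the degrees $d_i$, repetitions being allowed.
\end{lemma}

\begin{proof}
If $\cF_\bullet\to\cF\to0$ is a finite resolution and $H^q(\cF)\neq0$, then $H^{q+i}(\cF_i)\neq0$ for some $i$, as one sees by cutting the resolution into short exact sequences. We apply this twice.

Let $E=\bigoplus_i\cO_M(-d_i)$. The conormal sequence $0\to E|_Y\to\Omega_M^1|_Y\to\Omega_Y^1\to0$ is an exact sequence of vector bundles. Its $p$-th exterior power is the resolution
\[0\to S^pE|_Y\to\dots\to(S^kE\otimes\Omega_M^{p-k})|_Y\to\dots\to\Omega_M^p|_Y\to\Omega_Y^p\to0.\]
(After a local splitting, exactness is the Poincar\'e lemma for the polynomial de Rham complex $S^\bullet E\otimes\wedge^\bullet E$.) So for some $k$ the bundle $(S^kE\otimes\Omega_M^{p-k}(\ell))|_Y$ has non-zero $H^{q+k}$. Resolving $\cO_Y$ by the Koszul complex $\wedge^\bullet E$, we then find $0\leq j\leq r$ with
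\[H^{q+k+j}(M,\wedge^jE\otimes S^kE\otimes\Omega_M^{p-k}(\ell))\neq0.\]
Finally, $\wedge^jE\otimes S^kE$ is a direct sum of line bundles $\cO_M(-e)$ with $e$ as stated.
\end{proof}

\subsection{Proofs of the vanishing and stability theorems}

We show that the conclusion of Theorem \ref{ambient} passes to $Y$ in degrees $p+q<n$.

\begin{proof}[Proof of Theorem \ref{vanishing}]
Put $c=\max\{0,r_Y/n\}$. We claim that $c\leq1$ and that
\begin{equation}\label{claim}
\text{either}\quad \ell=0\ \text{ and }\ p=q,\qquad\text{or}\quad\ell>\max\{0,\,c(p-q)\}.
\end{equation}
This gives (1) at once. It also gives (2), since for $\ell\neq0$ we get
\[\ell+q\geq\ell+cq>cp\geq p\,r_Y/n.\]

\textit{1st Case. $r_Y<n$.} Then $c<1$. We also have $c\leq r_M/m$: this is clear if $c=0$, and otherwise $cm=r_Y+cr\leq r_Y+r\leq r_M$.

Take $j,k,e$ from Lemma \ref{lift} and put
\[p'=p-k,\qquad q'=q+k+j,\qquad\ell'=\ell-e.\]
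Since $p'+q'=p+q+j<m$ and $0\leq c\leq r_M/m$, Theorem \ref{ambient} shows that the triple $(p',q',\ell')$ satisfies \eqref{claim}. If $j=k=0$, this triple is $(p,q,\ell)$ and we are done. Otherwise
\begin{equation}\label{degrees}
e\geq2(j+k)>c(j+2k)\geq0.
\end{equation}
Both alternatives of \eqref{claim} give $\ell'\geq0$ and $\ell'\geq c(p'-q')$. Therefore $\ell=\ell'+e>0$ and
\[\ell=\ell'+e>c(p'-q')+c(j+2k)=c(p-q).\]

\textit{2nd Case. $r_Y\geq n$.} Then $r_M\geq n+\sum d_i\geq m+r$. By the Kobayashi--Ochiai theorem (see Remark \ref{KO}), this forces $M=\bbP^{m}$, $r=1$ and $d_1=2$. So $Y$ is a smooth quadric and $c=1$.

If $n\geq3$, then $Y$ is itself an irreducible Hermitian symmetric space of compact type, with ample generator $\cO_Y(1)$ and index $n$. Thus \eqref{claim} is Theorem \ref{ambient} applied to $Y$. If $n=2$, then $Y=\bbP^1\times\bbP^1$ and $(p,q)=(1,0)$. The bundle $\Omega^1_Y(\ell)=\cO(\ell-2,\ell)\oplus\cO(\ell,\ell-2)$ has non-zero sections only for $\ell\geq2$, so \eqref{claim} holds again.
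\end{proof}

Stability follows by the usual determinant argument.

\begin{proof}[Proof of Theorem \ref{stability}]
Since $Y$ is the zero locus of a section of the ample bundle $\bigoplus_i\cO_M(d_i)$, the Lefschetz theorem \cite[Theorem 7.1.1]{Laz04} gives $H^i(M,\bbZ)\cong H^i(Y,\bbZ)$ for $i<n$. As $n\geq3$, it follows that $\Pic(Y)=\bbZ\,\cO_Y(1)$.

It suffices to show that the dual bundle $\Omega_Y^1$ is stable. Its determinant is $\cO_Y(-r_Y)$ by adjunction. Let $\cF\subset\Omega_Y^1$ have rank $p$ with $0<p<n$, and write $\det\cF=(\wedge^p\cF)^{**}=\cO_Y(-\ell)$. The induced map $\det\cF\to\Omega_Y^p$ is a non-zero section of $\Omega_Y^p(\ell)$. Theorem \ref{vanishing} with $q=0$ gives first $\ell\neq0$ and then $-\ell/p<-r_Y/n$. This is the inequality $\mu(\cF)<\mu(\Omega_Y^1)$.
\end{proof}

\begin{remark}\label{linear}
In the first case of the proof of Theorem \ref{vanishing}, the hypothesis $d_i\geq2$ enters only through \eqref{degrees}. If $c<1/2$, we may use $e\geq j+k>c(j+2k)$ instead. Hence Theorems \ref{vanishing} and \ref{stability} hold for arbitrary degrees $d_i\geq1$ provided that $2r_Y<n$. This condition is automatic when $2r_M\leq m$, for example when $M$ is the Grassmannian $\mathrm{Gr}(a,a+b)$ with $a,b\geq4$.
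\end{remark}

\begin{thebibliography}{BCM15}

\bibitem[BCM15]{BCM15} I.~Biswas, P.-E.~Chaput and C.~Mourougane, \emph{Stability of restrictions of the cotangent bundle of irreducible Hermitian symmetric spaces of compact type}, arXiv:1504.03853.

\bibitem[BKM26]{BKM26} V.~Benedetti, C.~Kuster and A.~Muniz, \emph{Minimal-degree foliations on cominuscule Grassmannians}, arXiv:2604.05553.

\bibitem[Bot57]{Bot57} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. (2) \textbf{66} (1957), 203--248.

\bibitem[GH25]{GH25} F.~Gossow and A.~Huchala, \emph{Bounded core partitions and Borel--Weil--Bott}, arXiv:2510.17239.

\bibitem[Kan21]{Kan21} A.~Kanemitsu, \emph{Fano manifolds and stability of tangent bundles}, J. Reine Angew. Math. \textbf{774} (2021), 163--183.

\bibitem[KO73]{KO73} S.~Kobayashi and T.~Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. \textbf{13} (1973), 31--47.

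\bibitem[Kos61]{Kos61} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[Liu17]{Liu17} J.~Liu, \emph{Stability of tangent bundles of complete intersections and effective restriction}, arXiv:1711.03413.

\bibitem[MS96]{MS96} L.~Manivel and D.~M.~Snow, \emph{A Borel--Weil theorem for holomorphic forms}, Compositio Math. \textbf{103} (1996), 351--365.

\bibitem[Nar77]{Nar77} I.~Naruki, \emph{Some remarks on isolated singularity and their application to algebraic manifolds}, Publ. Res. Inst. Math. Sci. \textbf{13} (1977), 17--46.

\bibitem[PW95]{PW95} T.~Peternell and J.~A.~Wi\'sniewski, \emph{On stability of tangent bundles of Fano manifolds with $b_2=1$}, J. Algebraic Geom. \textbf{4} (1995), 363--384.

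\bibitem[Sno86]{Sno86} D.~M.~Snow, \emph{Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces}, Math. Ann. \textbf{276} (1986), 159--176.

\bibitem[Sno88]{Sno88} D.~M.~Snow, \emph{Vanishing theorems on compact Hermitian symmetric spaces}, Math. Z. \textbf{198} (1988), 1--20.

\end{thebibliography}

\end{document}
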